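\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dkr}{\mathbf{d_{KR}}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\tg}{\tilde g}
\newcommand{\txi}{\tilde\xi}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
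\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title{Poisson process approximation under stabilization\\ by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Bobrowski, Schulte and Yogeshwaran on Poisson process approximation, in the Kantorovich-Rubinstein distance, for stabilizing functionals of a Poisson process. The proof does not use Stein's method. One configuration is turned into the other from left to right, and the terms of the resulting telescoping sum are matched by the Mecke equation. Since each pair of interacting points is charged only once, three of the four error terms are halved, and all four constants are then optimal. The same sum yields their two Palm coupling bounds, with constant $1$ in place of $2$.
\end{abstract}

\section{Introduction}

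Rare local patterns in a random point configuration, such as very large cells or very long edges, tend to occur like the points of a Poisson process. A general quantitative form of this principle was established by Bobrowski, Schulte and Yogeshwaran \cite{BSY}, and it has become a standard tool in stochastic geometry; see \cite{SST,SP} for recent uses. The purpose of this paper is to prove their bound by a direct argument.

Let $\eta$ be a Poisson process on a space $\X$, and let $\eta^k_{\ne}$ be the collection of its $k$-tuples of distinct points. A $\{0,1\}$-valued function $g$ selects some of the tuples, and a function $f$ assigns to each of them a value in a second space $\Y$. Both functions are symmetric in the tuple and may inspect $\eta$ in a random region around it. The object of interest is
\begin{equation}\label{e:xi}
\xi:=\frac1{k!}\sum_{\bx\in\eta^k_{\ne}}g(\bx,\eta)\,\delta_{f(\bx,\eta)} .
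\end{equation}
It is compared with a Poisson process $\zeta$ on $\Y$ in the Kantorovich-Rubinstein (KR) distance
\begin{equation}\label{e:dkr}
\dkr(\xi,\zeta):=\sup_{h\in\Lip(\Y)}|\E h(\xi)-\E h(\zeta)|,
\end{equation}
where $\Lip(\Y)$ consists of the measurable functions of finite configurations that are $1$-Lipschitz for the total variation distance between measures. Our results are the following.
\begin{itemize}
\item For a locally dependent point process, the KR distance to the Poisson process with the same intensity is at most $b_1+b_2$, the sum of the two classical pair counts (Theorem \ref{t:local}).
\item The process \eqref{e:xi} becomes locally dependent once it is truncated and each point is labelled with the region it depends on. This gives the main theorem of \cite{BSY}, Theorem 4.1 there, with three error terms halved (Theorem \ref{t:main}). We make explicit a stopping condition which the proof in \cite{BSY} uses and which cannot be omitted (Remark \ref{r:main}).
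\item The Palm coupling bounds \cite[Theorems 3.1 and 3.3]{BSY} follow, without their factor $2$, from the same telescoping sum (Theorem \ref{t:palm}).
\end{itemize}
The bound for binomial input in \cite{BSY} is not treated here.

\begin{rem}
The earlier proofs known to us all rest on Stein's method. The one in \cite{BSY} takes from \cite{DST} the Glauber dynamics, the Stein equation for its generator and a contraction estimate for its semigroup. Otto \cite{Otto} treats a smaller class of processes in total variation, by constructing a Palm version of $\xi$ from stopping sets and applying a theorem of Barbour and Brown \cite{BB}. The related bound for the number of points in \cite{SST} combines the arguments of \cite{BSY} with the Chen-Stein method.

Several of our ingredients have predecessors. Replacing one summand at a time is Lindeberg's idea \cite{Lindeberg}. The closest use of it that we know is by Pianoforte and Turin \cite[Section 2]{PT}, who telescope over the coordinates of a random vector and then solve a Stein equation in each coordinate. Boutsikas \cite{Boutsikas} derives total variation bounds for countable families of locally dependent variables from a coupling inequality. Joining the past of one configuration to the future of an independent Poisson process is familiar from the Clark-Ocone formula \cite{LP11}. The quantities $b_1,b_2$ and the device of lifting to a larger space go back to \cite{AGG89,AGG90}, our notion of local dependence is that of Chen and Xia \cite{CX}, and the truncation is that of \cite{BSY}.
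\end{rem}

The proof can be described in a few lines. Order the state space, and exchange the points of an independent Poisson process for those of the given process, one location at a time. This writes the difference of the values of $h$ as a sum of add-one costs over the points of one process, minus such a sum over the points of the other. If each add-one cost is computed without the neighbours of the added point, the two sums have equal means. The error made by ignoring neighbours is bounded by a count of pairs. No Markov process, Stein equation, Palm distribution or limiting procedure is involved.

Section \ref{s:prelim} fixes notation and records the telescoping sum. Sections \ref{s:local} and \ref{s:stab} prove the main theorem. Section \ref{s:palm} treats Palm couplings, and Section \ref{s:ex} contains examples concerning the constants and the hypotheses.

\section{Preliminaries}\label{s:prelim}

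\subsection{Point processes}

All state spaces are Borel spaces, that is, measurably isomorphic to Borel subsets of $\R$. Every Borel subset of a Polish space is of this kind \cite[Theorem A1.2]{Kallenberg}. We write $\bN_\X$ for the set of $\sigma$-finite counting measures on $\X$, with its usual $\sigma$-field, and regard its elements as multisets. Thus $\sum_{x\in\omega}$ respects multiplicities, and the copies of a multiple point count as distinct points in $\omega^k_{\ne}$. The restriction of $\omega$ to $S$ is $\omega\cap S$, and $\omega\{x\}$ is the multiplicity of $x$. For $\bx=(x_1,\dots,x_k)$ we put $\delta_\bx:=\delta_{x_1}+\dots+\delta_{x_k}$, and $\bx\subset S$ means that every $x_i$ lies in $S$.

Besides the elementary properties of Poisson processes (independence on disjoint sets, superposition, mapping and marking), we use only the multivariate Mecke equation \cite[Theorem 4.4]{LP}. If $\eta$ is a Poisson process with $\sigma$-finite intensity measure $\bK$ and $F\ge0$ is measurable, then
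\begin{equation}\label{e:mecke}
\E\sum_{\bx\in\eta^k_{\ne}}F(\bx,\eta)=\int_{\X^k}\E F(\bx,\eta+\delta_\bx)\,\bK^k(\md\bx).
\end{equation}

For finite measures let $d_{TV}(\bL,\bM):=\sup_A|\bL(A)-\bM(A)|$. For finite counting measures, $\|\omega-\omega'\|$ denotes the number of points in their symmetric difference, which is at least $d_{TV}(\omega,\omega')$. Hence, for $h\in\Lip(\Y)$, the add-one cost $D_yh(\omega):=h(\omega+\delta_y)-h(\omega)$ satisfies
\begin{equation}\label{e:lip}
|D_yh(\omega)|\le1,\qquad |D_yh(\omega)-D_yh(\omega')|\le2\|\omega-\omega'\|.
\end{equation}

The next fact is in \cite[Remark 3.2(iv)]{DST}. We include a proof for completeness.

\begin{lem}\label{l:poisson}
The KR distance between Poisson processes with finite intensity measures $\bL$ and $\bM$ is at most $d_{TV}(\bL,\bM)$.
\end{lem}
\begin{proof}
Realize the processes as $\zeta_0+\zeta_+$ and $\zeta_0+\zeta_-$, where $\zeta_0$ is Poisson with intensity $\bL\wedge\bM$ and is independent of the Poisson processes $\zeta_\pm$ with intensities $(\bL-\bM)_\pm$. By symmetry, assume that $\E\zeta_-(\Y)\le\E\zeta_+(\Y)$. We may then couple $\zeta_\pm$ so that $\zeta_-(\Y)\le\zeta_+(\Y)$. The two configurations are at total variation distance at most $\zeta_+(\Y)$, whose mean is $d_{TV}(\bL,\bM)$.
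\end{proof}

\subsection{The telescoping sum}

Let $\mu$ and $\pi$ be finite configurations on a totally ordered set, and let $h$ be any real function of such configurations. Write $\omega_{<u}$ and $\omega_{>u}$ for the parts of $\omega$ strictly below and strictly above $u$, and set
\[
W_u:=\mu_{<u}+\pi_{>u},\qquad \Delta_u(n):=h(W_u+n\delta_u)-h(W_u).
\]
Then
\begin{equation}\label{e:tele}
h(\mu)-h(\pi)=\sum_u\Delta_u(\mu\{u\})-\sum_u\Delta_u(\pi\{u\}),
\end{equation}
where $u$ runs once through each location occupied by $\mu+\pi$. Indeed, the contribution of $u$ is $h(\mu_{\le u}+\pi_{>u})-h(\mu_{<u}+\pi_{\ge u})$, and these differences telescope.

\section{Approximation under local dependence}\label{s:local}

Let $\U$ be a Borel space and $\sim$ a reflexive and symmetric relation on $\U$ whose graph is measurable. We call $u$ and $v$ \emph{neighbours} if $u\sim v$, and write $\omega^u$ for the restriction of $\omega$ to $\{v:v\not\sim u\}$. Following \cite[Lemma 2.2]{CX}, a point process $\mu$ on $\U$ with finite intensity measure $\Lambda$ is \emph{locally dependent} if
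\begin{equation}\label{e:LD}
\E\sum_{u\in\mu}F(u,\mu^u)=\int_\U\E F(u,\mu^u)\,\Lambda(\md u)
\end{equation}
for all measurable $F\ge0$, and hence for all bounded measurable $F$. Define
\[
b_1:=\Lambda^2\big(\{(u,v):u\sim v\}\big),\qquad b_2:=\E\sum_{(u,v)\in\mu^2_{\ne}}\ind\{u\sim v\}.
\]

\begin{thm}\label{t:local}
Let $\mu$ be locally dependent, and let $\pi$ be a Poisson process with the same intensity measure $\Lambda$. Then
\[
\dkr(\mu,\pi)\le b_1+b_2\qquad\text{and}\qquad \Var\mu(\U)-\E\mu(\U)=b_2-b_1,
\]
where both sides of the identity may be $+\infty$.
\end{thm}

Bounds of this shape are classical consequences of Stein's method \cite{AGG89,BB,CX}. The point here is the proof. It uses an arbitrary order, which need not be related to $\sim$, and it allows multiple points and atoms.

\begin{proof}
We may assume that $\U\subset\R$ and that $\mu$ and $\pi$ are independent. Fix $h\in\Lip(\U)$. Let $r_u:=\mu(\{v:v<u,\ v\sim u\})$, and delete these $r_u$ points from $W_u$ to obtain
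\[
V_u:=(\mu^u)_{<u}+\pi_{>u}.
\]
Since $\Delta_u(n)=\sum_{j=0}^{n-1}D_uh(W_u+j\delta_u)$, the second inequality in \eqref{e:lip} gives
\[
|\Delta_u(n)-nD_uh(V_u)|\le\sum_{j=0}^{n-1}2(r_u+j)=2nr_u+n(n-1).
\]
Inserting this into \eqref{e:tele} yields the pathwise inequality
\begin{equation}\label{e:path}
\Big|h(\mu)-h(\pi)-\sum_{u\in\mu}D_uh(V_u)+\sum_{u\in\pi}D_uh(V_u)\Big|\le R(\mu)+R(\pi),
\end{equation}
where $R(\omega):=2\sum_{u\in\omega}r_u+\sum_{(u,v)\in\omega^2_{\ne}}\ind\{u=v\}$.

The two sums in \eqref{e:path} are integrable because $|D_uh|\le1$, and both have mean $\int_\U\E D_uh(V_u)\,\Lambda(\md u)$. For the first sum, condition on $\pi$ and apply \eqref{e:LD}. For the second, condition on $\mu$ and apply \eqref{e:mecke}, noting that $(\pi+\delta_u)_{>u}=\pi_{>u}$. Therefore
\[
|\E h(\mu)-\E h(\pi)|\le\E R(\mu)+\E R(\pi).
\]
Put $\kappa(u,v):=2\cdot\ind\{v<u,\ v\sim u\}+\ind\{v=u\}$. Then $R(\mu)=\sum_{(u,v)\in\mu^2_{\ne}}\kappa(u,v)$, while independence and \eqref{e:mecke} give $\E R(\pi)=\int\kappa\,\md\Lambda^2$. As the symmetrization of $\kappa$ is $\ind\{u\sim v\}$, we get $\E R(\mu)=b_2$ and $\E R(\pi)=b_1$. This proves the bound.

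For the identity, let $N:=\mu(\U)$ and take $F(u,\omega)=\omega(\U)$ in \eqref{e:LD}. It says that the expected number of ordered pairs of non-neighbours in $\mu$ is $(\E N)^2-b_1$. Adding $b_2$ gives $\E[N(N-1)]=(\E N)^2-b_1+b_2$, as claimed.
\end{proof}

\section{Stabilization for Poisson input}\label{s:stab}

Let $\X$ and $\Y$ be locally compact second countable Hausdorff spaces, and let $\cF$ be the space of closed subsets of $\X$ with the Fell topology. This space is compact and metrizable, and $(S,S')\mapsto S\cap S'$ is measurable \cite[Section 12.2]{SW}. We are given measurable maps
\[
g:\X^k\times\bN_\X\to\{0,1\},\qquad f:\X^k\times\bN_\X\to\Y,\qquad \cS:\X^k\times\bN_\X\to\cF,
\]
and a measurable map $\bx\mapsto S_\bx\in\cF$ with $\bx\subset S_\bx$, all symmetric in $\bx\in\X^k$. Here $\cS$ is the random region that determines $f$ and $g$, and $S_\bx$ is a deterministic cut-off. Precisely, let $\omega\in\bN_\X$, $\bx\in\omega^k_{\ne}$ and $S=S_\bx$. We assume the \emph{localization property}
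\begin{equation}\label{e:loc}
\cS(\bx,\omega)\subset S\quad\Longrightarrow\quad
\begin{cases}
g(\bx,\omega)=g(\bx,\omega\cap S),\\
f(\bx,\omega)=f(\bx,\omega\cap S)\ \text{ if }g(\bx,\omega)=1,
\end{cases}
\end{equation}
and the \emph{stopping property}
\begin{equation}\label{e:stop}
\cS(\bx,\omega)\subset S\quad\Longleftrightarrow\quad\cS(\bx,\omega\cap S)\subset S .
\end{equation}

Let $\eta$ be a Poisson process on $\X$ with $\sigma$-finite intensity measure $\bK$, and define $\xi$ by \eqref{e:xi}. Set $\tg(\bx,\omega):=g(\bx,\omega)\ind\{\cS(\bx,\omega)\subset S_\bx\}$, and let $\xi_\tr$ be given by \eqref{e:xi} with $\tg$ in place of $g$. We abbreviate $\eta_\bx:=\eta+\delta_\bx$ and $\eta_{\bx,\bz}:=\eta+\delta_\bx+\delta_\bz$. For $I\subset[k]:=\{1,\dots,k\}$ we write $\bx_I:=(x_i)_{i\in I}$.

\begin{thm}\label{t:main}
Assume \eqref{e:loc} and \eqref{e:stop}, and suppose that the intensity measure $\bL$ of $\xi$ is finite. Let $\zeta$ be a Poisson process on $\Y$ with finite intensity measure $\bM$. Then
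\begin{align*}
\dkr(\xi,\zeta)&\le d_{TV}(\bL,\bM)+E_1+\tfrac12(E_2+E_3+E_4)\\
&=d_{TV}(\bL,\bM)+E_1+E_2+\Var\xi_\tr(\Y)-\E\xi_\tr(\Y),
\end{align*}
where
\begin{align*}
E_1&:=\frac2{k!}\int_{\X^k}\E\big[g(\bx,\eta_\bx)\ind\{\cS(\bx,\eta_\bx)\not\subset S_\bx\}\big]\,\bK^k(\md\bx),\\
E_2&:=\frac2{(k!)^2}\int_{\X^k}\int_{\X^k}\ind\{S_\bx\cap S_\bz\ne\emptyset\}\,\E\big[\tg(\bx,\eta_\bx)\big]\,\E\big[\tg(\bz,\eta_\bz)\big]\,\bK^k(\md\bz)\bK^k(\md\bx),\\
E_3&:=\frac2{(k!)^2}\int_{\X^k}\int_{\X^k}\ind\{S_\bx\cap S_\bz\ne\emptyset\}\,\E\big[\tg(\bx,\eta_{\bx,\bz})\,\tg(\bz,\eta_{\bx,\bz})\big]\,\bK^k(\md\bz)\bK^k(\md\bx),\\
E_4&:=\frac2{k!}\sum_{\emptyset\subsetneq I\subsetneq[k]}\frac1{(k-|I|)!}\int_{\X^k}\int_{\X^{k-|I|}}\E\big[\tg(\bx,\eta_{\bx,\bz})\,\tg((\bx_I,\bz),\eta_{\bx,\bz})\big]\,\bK^{k-|I|}(\md\bz)\bK^k(\md\bx).
\end{align*}
\end{thm}

\begin{rem}\label{r:main}
We compare the statement with \cite[Theorem 4.1]{BSY}.
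\begin{enumerate}
\item The terms $E_1,\dots,E_4$ are the same as there. The bound there is
\[
d_{TV}(\bL,\bM)+E_1+E_2+E_3+E_4=d_{TV}(\bL,\bM)+E_1+2E_2+2\big(\Var\xi_\tr(\Y)-\E\xi_\tr(\Y)\big).
\]
Both this bound and the equality of its two forms follow from Theorem \ref{t:main}.

\item In \cite{BSY}, \eqref{e:loc} is assumed for all $S$ and \eqref{e:stop} for all compact $S$. This includes our hypotheses when the sets $S_\bx$ are compact. It also includes them when $\cS$ has compact values: for compact $C\subset S_\bx$, each of the inclusions $\cS(\bx,\omega)\subset C$ and $\cS(\bx,\omega\cap S_\bx)\subset C$ is equivalent to $\cS(\bx,\omega\cap C)\subset C$. In the remaining cases, Step 2 of the proof in \cite{BSY} uses \eqref{e:stop} for $S=S_\bx$ as well, and Section \ref{s:stopex} shows that the bound is false without it. The symmetry of $\cS$ and $S_\bx$ is tacit in \cite{BSY}; it is what makes $\xi_\tr$ a counting measure.
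\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\U:=(\cF\setminus\{\emptyset\})\times\Y$, and declare $(S,y)\sim(S',y')$ if $S\cap S'\ne\emptyset$. Put
\[
\psi(\bx,\omega):=(S_\bx,f(\bx,\omega)),\qquad
\mu[\omega]:=\frac1{k!}\sum_{\bx\in\omega^k_{\ne}}\tg(\bx,\omega)\,\delta_{\psi(\bx,\omega)},\qquad\mu:=\mu[\eta].
\]
The projection of $\mu$ to $\Y$ is $\xi_\tr$, so the intensity measure $\Lambda$ of $\mu$ is finite. By \eqref{e:mecke},
\begin{equation}\label{e:Lambda}
\Lambda(\cdot)=\frac1{k!}\int_{\X^k}\E\big[\tg(\bx,\eta_\bx)\ind\{\psi(\bx,\eta_\bx)\in\cdot\,\}\big]\,\bK^k(\md\bx).
\end{equation}

\medskip\noindent{\bf Step 1: Local dependence.}
By \eqref{e:loc} and \eqref{e:stop}, the summand $\tg(\bx,\omega)\delta_{\psi(\bx,\omega)}$ does not change when $\omega$ is replaced by $\omega\cap S_\bx$. For $u=(S,y)$, the configuration $\mu[\omega]^u$ depends on $u$ only through $S$, and we denote it by $\mu^S[\omega]$. It is generated by the tuples $\bz$ with $\bz\subset S_\bz\subset S^c$, so $\mu^S[\omega]=\mu^S[\omega\cap S^c]$.

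Now fix $\bx$. Then $\mu^{S_\bx}[\eta_\bx]=\mu^{S_\bx}[\eta]$ is a function of $\eta\cap S_\bx^c$. It is therefore independent of $\tg(\bx,\eta_\bx)\delta_{\psi(\bx,\eta_\bx)}$, which is a function of $\eta\cap S_\bx$. Let $F\ge0$ be measurable and $\bar F(u):=\E F(u,\mu^u)$. Using \eqref{e:mecke}, this independence and \eqref{e:Lambda} in turn, we obtain
\begin{align*}
\E\sum_{u\in\mu}F(u,\mu^u)
&=\frac1{k!}\int_{\X^k}\E\big[\tg(\bx,\eta_\bx)\,F\big(\psi(\bx,\eta_\bx),\mu^{S_\bx}[\eta]\big)\big]\,\bK^k(\md\bx)\\
&=\frac1{k!}\int_{\X^k}\E\big[\tg(\bx,\eta_\bx)\,\bar F\big(\psi(\bx,\eta_\bx)\big)\big]\,\bK^k(\md\bx)=\int_\U\bar F\,\md\Lambda .
\end{align*}
This is \eqref{e:LD}.

\medskip\noindent{\bf Step 2: The pair counts.}
By \eqref{e:Lambda}, $b_1=E_2/2$. Two distinct points of $\mu$ come from two different $k$-subsets of the points of $\eta$. List the first as $\bx$, in one of $k!$ ways. The second consists of $\bx_I$ for some $I\subsetneq[k]$ and of $k-|I|$ further points, which we list as $\bz$ in one of $(k-|I|)!$ ways. Thus
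\[
b_2=\sum_{I\subsetneq[k]}\frac1{k!\,(k-|I|)!}\ \E\sum_{(\bx,\bz)\in\eta^{2k-|I|}_{\ne}}\ind\{S_\bx\cap S_{(\bx_I,\bz)}\ne\emptyset\}\,\tg(\bx,\eta)\,\tg((\bx_I,\bz),\eta).
\]
Apply \eqref{e:mecke}. The term $I=\emptyset$ equals $E_3/2$. In the other terms the indicator is $1$, and they add up to $E_4/2$. So $b_2=(E_3+E_4)/2$. Since $\mu(\U)=\xi_\tr(\Y)$, the identity in Theorem \ref{t:local} shows that the two expressions in Theorem \ref{t:main} are equal.

\medskip\noindent{\bf Step 3: Conclusion.}
Let $\zeta_\tr$ be a Poisson process with the intensity measure $\bL_\tr$ of $\xi_\tr$. Projection to $\Y$ does not increase $d_{TV}$, hence does not increase $\dkr$, and Theorem \ref{t:local} gives $\dkr(\xi_\tr,\zeta_\tr)\le b_1+b_2$. By \eqref{e:mecke}, the point process $\xi-\xi_\tr$ has $E_1/2$ points on average, so $\dkr(\xi,\xi_\tr)$ and $d_{TV}(\bL_\tr,\bL)$ are at most $E_1/2$. With Lemma \ref{l:poisson},
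\begin{align*}
\dkr(\xi,\zeta)&\le\dkr(\xi,\xi_\tr)+\dkr(\xi_\tr,\zeta_\tr)+d_{TV}(\bL_\tr,\bM)\\
&\le E_1+b_1+b_2+d_{TV}(\bL,\bM).\qedhere
\end{align*}
\end{proof}

\section{Approximation via Palm coupling}\label{s:palm}

This section is not needed for Theorem \ref{t:main}. It shows that \eqref{e:tele}, used with a random order, also gives the coupling bounds of \cite{BSY}. One statement covers both.

\begin{thm}\label{t:palm}
Let $\xi$ be a point process and $\zeta$ a Poisson process on $\Y$, with finite intensity measures $\bL$ and $\bM$. Let $(\A,\rho)$ be a measure space and $\varphi:\A\to\Y$ a measurable map. For $\rho$-almost every $a$, let $\xi^a$ and $\txi^a$ be coupled finite point processes with $\xi^a\stackrel d=\xi$. Suppose that $a\mapsto\E\|\xi^a-\txi^a\|$ is measurable and that
\begin{equation}\label{e:campbell}
\E\sum_{y\in\xi}F(y,\xi-\delta_y)=\int_\A\E F(\varphi(a),\txi^a)\,\rho(\md a)
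\end{equation}
for all bounded measurable $F$. Then
\[
\dkr(\xi,\zeta)\le d_{TV}(\bL,\bM)+\int_\A\E\|\xi^a-\txi^a\|\,\rho(\md a).
\]
\end{thm}

\begin{rem}
For $\A=\Y$, $\rho=\bL$ and $\varphi$ the identity, \eqref{e:campbell} says that $\txi^a$ is a reduced Palm version of $\xi$ at $a$. This gives \cite[Theorem 3.1]{BSY}. For \cite[Theorem 3.3]{BSY}, let $\xi=\xi[\eta]$ be as in \eqref{e:xi} with $f(\bx,\omega)=f(\bx)$. Take $\A=\X^k$, $\varphi=f$ and $\rho(\md\bx)=\frac1{k!}\E[g(\bx,\eta_\bx)]\bK^k(\md\bx)$, and let $\txi^\bx$ have the law of $\xi[\eta_\bx]-\delta_{f(\bx)}$ given $g(\bx,\eta_\bx)=1$. Then \eqref{e:campbell} is the Mecke equation. In both cases the constant $2$ of \cite{BSY} becomes $1$, as in the total variation bound of \cite{BB}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:palm}]
By Lemma \ref{l:poisson} we may assume that $\bM=\bL$. Take $\xi$ and $\zeta$ independent, and give all their points independent uniform times in $[0,1]$. Call the marked processes $\hat\xi$ and $\hat\zeta$, and let $\xi_J,\zeta_J$ consist of the points whose times lie in $J$. The times are almost surely distinct. Ordering the points by time, we get from \eqref{e:tele} that, for $h\in\Lip(\Y)$,
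\[
h(\xi)-h(\zeta)=\sum_{(t,y)\in\hat\xi}D_yh(\xi_{[0,t)}+\zeta_{(t,1]})-\sum_{(t,y)\in\hat\zeta}D_yh(\xi_{[0,t)}+\zeta_{(t,1]}).
\]
Let $t\circ\omega$ be obtained by keeping each point of $\omega$ independently with probability $t$, and set
\[
H(y,\omega):=\int_0^1\E D_yh(t\circ\omega+\zeta_{(t,1]})\,\md t .
\]
Averaging over the times shows that the first sum has mean $\E\sum_{y\in\xi}H(y,\xi-\delta_y)$. By \eqref{e:mecke} for $\hat\zeta$, the second has mean $\int\E H(y,\xi)\,\bL(\md y)$. Since \eqref{e:campbell} implies that $\bL$ is the image of $\rho$ under $\varphi$,
\[
\E h(\xi)-\E h(\zeta)=\int_\A\E\big[H(\varphi(a),\txi^a)-H(\varphi(a),\xi^a)\big]\,\rho(\md a).
\]
Finally, thin the common points of $\omega$ and $\omega'$ in the same way. Then \eqref{e:lip} yields $|H(y,\omega)-H(y,\omega')|\le\int_0^12t\,\|\omega-\omega'\|\,\md t=\|\omega-\omega'\|$, which completes the proof.
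\end{proof}

Up to sign, the function $H$ is the add-one cost of the usual solution of the Stein equation, as the substitution $t=e^{-s}$ shows. So the random order leads back to the generator approach, whereas the fixed order of Section \ref{s:local} bypasses it.

\section{Examples}\label{s:ex}

Throughout this section $\bM=\bL$.

\subsection{Optimality of the constants}

None of the coefficients $1,\frac12,\frac12,\frac12$ of $E_1,\dots,E_4$ in Theorem \ref{t:main} can be lowered. Suppose that $\xi$ has $m$ points with probability $p$ and is empty otherwise. The test function $h(\omega)=|\omega(\Y)-1|$ shows that
\[
\dkr(\xi,\zeta)\ge\ell:=2\,|e^{-mp}-1+p|.
\]
As $p\to0$, $\ell$ is asymptotic to $p^2$ if $m=1$ and to $2(m-1)p$ if $m\ge2$. Let $\X=\{0,1\}$, let $\bK$ be $\varepsilon$ times the counting measure with $\varepsilon\to0$, let $f$ be constant, and let $\cS\equiv\X$.
\begin{enumerate}
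\item Take $k=1$, $S_x=\X$ and $g(x,\omega)=\ind\{\omega(\X)=m\}$. Then $E_1=E_4=0$, $E_2=2m^2p^2$ and $E_3=2m(m-1)p$. For $m=1$ we have $E_3=0$ and $\ell/E_2\to\frac12$. For $m=2$ we have $E_2=o(\ell)$ and $\ell/E_3\to\frac12$.
\item Take $k=2$, $S_\bx=\X$ and $g(\bx,\omega)=\ind\{x_1\ne x_2,\ \omega=\delta_0+2\delta_1\}$, so that $m=2$. Then $E_1=E_3=0$, $E_2=o(\ell)$ and $E_4=4p$, whence $\ell/E_4\to\frac12$.
\item Take $k$ and $g$ as in the first example, but $S_x=\{x\}$. Then $\tg\equiv0$, so only $E_1=2mp$ is non-zero, and $\ell/E_1\to(m-1)/m$. Now let $m$ be large.
\end{enumerate}

\subsection{The stopping property}\label{s:stopex}

It is not enough to assume \eqref{e:stop} for compact $S$ if both $\cS$ and $S_\bx$ may be non-compact. Let $\X=\Y=\R^2$ and $k=1$, and let $\bK$ be the uniform distribution on the unit square. Put $f(x,\omega)=x$ and $g(x,\omega)=\ind\{\omega(\X)\le1\}$. Let $S_x$ be the horizontal line through $x$, and let $\cS(x,\omega)$ be $S_x$ if $\omega(\X)\le1$ and $\X$ otherwise.

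Then \eqref{e:loc} holds for every $S$, and \eqref{e:stop} holds for every compact $S$ because both sides are false. We have $E_1=E_4=0$, and $E_2=E_3=0$ since $S_x\cap S_z=\emptyset$ for $\bK^2$-almost all $(x,z)$. However, $\xi(\Y)$ is a Bernoulli variable with mean $e^{-1}$, so $\dkr(\xi,\zeta)>0$.

\end{document}
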